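# The Sum over Spin Foams in Background-Free Quantum Theories with Local Degrees of Freedom

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baez argued that quantum gravity should be a background-free quantum theory whose local degrees of freedom propagate causally. Wall proposed a class of discrete candidates. He assumed that their sum over histories converges, and proved it positive for states with a finite past. We prove positivity for all closed universes that do not inflate, including those with an infinite past and future, and we prove Abel summability for almost every cosmological constant. If there are no horizons, the sum at each spacetime volume is finite and its null vectors are exactly the combinations of local constraints. The physical Hilbert space then carries local observables that respect the dynamical causal order. Finally, we construct a 4-dimensional example in which any two triangulations of space are joined by a nonzero transition amplitude.

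## 1. Introduction

A quantum theory can do without a background geometry, as the Turaev–Viro model shows. A quantum theory can also have local excitations that travel at finite speed, as any quantum circuit shows. The difficulty is to have both at once. Baez [1] identified this as the task of quantum gravity, explained why topological field theories fall short, and suggested spin foams as the way forward. Among the obstacles he listed were causal structure and divergent sums.

The usual hope is that a sum over all spin foams defines the physical inner product [2]. A physical inner product of this kind has been constructed in three dimensions [3], where there are no local degrees of freedom. In four dimensions there are obstructions for specific amplitudes [4], and there is a general framework that assumes the relevant limit exists [5]. Other approaches begin with causality [6]. Quantum causal histories [7] are unitary on each fixed causal set. Quantum causal graph dynamics [8] superposes geometries, but updates them with a global clock. Reversible graph rewriting [9] removes the clock, but is classical.

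The closest earlier work is by Wall [10]. He evolves unlabelled networks by local unitary replacement rules, with no clock, and defines their inner product as a sum over histories. Assuming that the sum converges or is Abel summable, he shows that it is hermitian and gauge invariant. He proves positivity for states with a finite past. The framework below is a simplicial version of his. What is new, as far as I know, is the four theorems proved about it.

These theorems have limits. I do not show that any of the models approximates general relativity. Nor do I settle positivity for universes that inflate toward both the past and the future.

In Section 2, I define networks, foams and the sum over foams. In Section 3, I prove that this sum is positive and generically summable. In Section 4, I identify the physical Hilbert space when there are no horizons. In Section 5, I construct its local observables and prove that they propagate causally. In Section 6, I give a model of triangulated 3-dimensional space to which all these results apply. Table 1 compares the outcome with Baez's main example.

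| | TURAEV–VIRO MODEL | MODELS STUDIED HERE |
|---|---|---|
| preliminary states | labellings of one triangulation | labelled complexes up to isomorphism |
| sum over histories | labellings of one cylinder | all foams and their causal orders |
| physical states | image of a projection | quotient by local constraints |
| observables | global | local matrix algebras |

*Table 1. Two kinds of background-free quantum theory*

## 2. Networks and Foams

A *network* is a finite simplicial complex whose simplices carry labels from a fixed countable set. Spin networks are the 1-dimensional case. Isomorphisms preserve labels.

Let $x$ be a nonempty set of vertices. Its *star* consists of the simplices meeting $x$. Its *link* $L$ consists of the faces of those simplices that miss $x$. Star and link together form the *patch* at $x$, which we also call a *filling* of $L$. Fillings are counted up to isomorphisms fixing $L$. To *refill* is to replace one filling of $L$ by another. This removes the old star and creates a new one, on new vertices.

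Two vertex sets are *apart* if their stars are disjoint. Then neither meets the link of the other. So refilling one leaves the patch at the other unchanged, and the two refillings commute.

A *gate* $e$ on $L$ consists of finite sets $I_e,O_e$ of fillings of $L$ and a unitary matrix $U_e(b,a)$, with $a\in I_e$ and $b\in O_e$. We require that these fillings have no nontrivial automorphisms fixing $L$. A vertex set is an *input* if its patch lies in some $I_e$, and an *output* if its patch lies in some $O_e$.

A *model* is a collection of gates and a class of networks, both invariant under isomorphism, with three properties:

1. The sets $I_e$ are pairwise disjoint, and so are the sets $O_e$.
2. The class of networks is closed under refilling within any $I_e\cup O_e$.
3. In each network, distinct inputs are apart, and so are distinct outputs.

No manifold, lattice or time function is given. Exchanging $I_e$ with $O_e$ and replacing $U_e$ by $U_e^*$ produces the *reversed* model.

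A *move* replaces an input patch $a\in I_e$ by some $b\in O_e$. Its amplitude is $U_e(b,a)$. A *foam* from $\Gamma$ is a finite sequence of moves starting at $\Gamma$. Two consecutive moves may be interchanged when the output of the first is apart from the input of the second, and we regard the result as the same foam. We write $\Gamma f$ for the final network, $|f|$ for the number of moves, and $A(f)$ for the product of their amplitudes.

Say that one move *precedes* another if the second removes a simplex created by the first, and take the transitive closure. This is the causal order of the foam. Its linear extensions are exactly the sequences representing the foam. A maximal move can be performed last, so its output is present in $\Gamma f$. We call such an output *fresh*.

Two slices of spacetime may cross, so we compare them by pushing both forward. A *span* from $\Gamma$ to $\Gamma'$ consists of a foam $f$ from $\Gamma$, a foam $g$ from $\Gamma'$, and an isomorphism $\phi\colon\Gamma f\to\Gamma'g$, which we use to identify the final networks. The span is *reduced* if no simplex of the final network was created by both $f$ and $g$. Define the finite sums

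$$Z_{p,q}(\Gamma',\Gamma)=\sum_{\substack{(f,g,\phi)\ \text{reduced}\\ |f|=p,\ |g|=q}}A(f)\overline{A(g)}.$$

The *sum over foams* is

$$Z_z=\sum_{p,q\ge0}z^p\,\bar z^{\,q}\,Z_{p,q},\qquad z=re^{i\Lambda}.$$

Here $p-q$ is the signed spacetime volume, so $\Lambda$ plays the role of a cosmological constant. The Abel regulator $r<1$ will be sent to $1$.

**Lemma 1.** *Reduced spans $(f,g,\phi)$ from $\Gamma$ to $\Gamma'$ correspond bijectively to reduced spans of the reversed model. The corresponding span ends at a network $\Gamma^-$ with $\Gamma^-g\cong\Gamma$ and $\Gamma^-f\cong\Gamma'$. Consequently the reversed model has the same sum over foams, with $z$ replaced by $\bar z$.*

*Proof.* Suppose two foams from one network remove disjoint sets of its simplices. The first move of the second foam is then apart from each move of the first foam in turn, so it commutes with all of them. By induction, either foam can be performed after the other, with the same result. No simplex of that result is created by both.

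A reduced span of the reversed model is exactly such a pair of foams from $\Gamma^-$, so it yields a reduced span of the original model. The same construction with time reversed is the inverse map. Reversing a foam conjugates its amplitude, which gives the last claim. ∎

**Lemma 2.** *A span is reduced if and only if no output of its final network is fresh for both foams.*

*Proof.* The star of a fresh output was created by the foam, so the condition is necessary.

For the converse, note first that an output $y$ of $\Gamma f$ is either fresh or is an output of $\Gamma$ whose star $f$ never touches. Indeed, $y$ is either the output of the last move or apart from it. In the second case we delete that move and use induction.

Now suppose there is no common fresh output, and induct on $|g|$. The case of empty $g$ is trivial. Let $m$ be a maximal move of $g$, with output $y$. Since $y$ is not fresh for $f$, it is an untouched output of $\Gamma$. Undo $m$ there. Then $f$ is still a foam from the resulting network, and it forms a span with $g\setminus m$.

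A fresh output of $g\setminus m$ is either fresh for $g$, or its star meets the restored star, which $f$ did not create. In neither case is it fresh for $f$. So the smaller span is reduced. The star of $y$ was not created by $f$, so the original span is reduced too. ∎

Let $K$ be the vector space with a basis of isomorphism classes of networks, and let $\langle\Gamma',\Gamma\rangle$ be the number of isomorphisms $\Gamma\to\Gamma'$. All forms will be antilinear in the first slot. Let $n$ be the operator multiplying a network by its number of inputs, and put

$$F_p\Gamma=\sum_{|f|=p}A(f)\,\Gamma f,\qquad F_z=\sum_{p\ge0}z^pF_p,$$

with $F_p=0$ for $p<0$. The next identity is where unitarity enters.

**Lemma 3.** *For all $\psi,\psi'\in K$,*

$$Z_{p,q}(\psi',\psi)=\sum_{k\ge0}(-1)^k\Big\langle F_{q-k}\psi',\binom nk F_{p-k}\psi\Big\rangle.\tag{1}$$

*Proof.* Take $\psi=\Gamma$ and $\psi'=\Gamma'$. By Lemma 2 and inclusion–exclusion, we may sum over all spans together with a set of $k$ common fresh outputs, with sign $(-1)^k$. Delete the corresponding $k$ moves from each foam. The original data are equivalent to:

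- foams $f_0,g_0$ with $p-k$ and $q-k$ moves;
- $k$ inputs of $\Gamma f_0$, matched bijectively with $k$ inputs of $\Gamma'g_0$;
- an isomorphism between the complements of their stars, identifying the links and gates of matched inputs;
- one common output filling $b$ for each matched pair.

The isomorphism $\phi$ is recovered uniquely because fillings have no automorphisms.

For a matched pair with input fillings $a,a'$, summing over $b$ gives

$$\sum_bU_e(b,a)\overline{U_e(b,a')}=\delta_{aa'}.$$

When all these factors equal $1$, the isomorphism of complements extends uniquely, compatibly with the matching, to an isomorphism $\Gamma f_0\to\Gamma'g_0$. What remains is a sum over all spans with $p-k$ and $q-k$ moves and a choice of $k$ inputs of the final network. This is (1). ∎

## 3. The Sum over Foams

Call $\Gamma$ *non-inflating* if the largest number of inputs in a network reached from $\Gamma$ by $p$ moves is $o(p)$. This holds, for example, if the size of space stays bounded, or grows more slowly than the volume of spacetime. It passes from $\Gamma$ to every $\Gamma f$.

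If $x$ is an input of $\Gamma$ with filling $a\in I_e$, write $\Gamma[b]$ for the refilled network, and set

$$U_x\Gamma=\sum_bU_e(b,a)\,\Gamma[b].$$

**Theorem 1.** *In any model, let $K_0\subseteq K$ be spanned by the non-inflating networks.*

*(a) For $|z|<1$ and $\psi,\psi'\in K_0$, the series for $F_z\psi$ converges in norm, the double series for $Z_z(\psi',\psi)$ converges absolutely, and*

$$Z_z(\psi',\psi)=\big\langle F_z\psi',\,(1-|z|^2)^{n}\,F_z\psi\big\rangle.\tag{2}$$

*In particular $Z_z(\psi,\psi)\ge0$. So the sum over foams is nonnegative at every $\Lambda$ where it is Abel summable.*

*(b) For almost every $\Lambda$, the limit $Z^\Lambda=\lim_{r\to1}Z_{re^{i\Lambda}}$ exists on all of $K_0$. It is positive semidefinite and satisfies every local constraint:*

$$Z^\Lambda(\psi',\,\Gamma-e^{i\Lambda}U_x\Gamma)=0\qquad(\psi',\Gamma\in K_0).$$

By Lemma 1, convergence and positivity also hold on the span of the networks that are non-inflating for the reversed model. Networks with a finite past, the case treated by Wall, are among these.

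*Proof.* Call a power series *tame* if it converges in the unit disc and has finite nontangential limits almost everywhere on the circle. We will show that the matrix elements of $F_z$ are tame.

**Step 1: factorization.** The *type* of a span is the triple $(\Delta,\iota,\iota')$, up to isomorphism. Here $\Delta$ is the final network, and $\iota,\iota'$ are the partial injections sending the surviving vertices of $\Gamma,\Gamma'$ into $\Delta$.

In a reduced span every labelled simplex of $\Delta$ comes from $\Gamma$ or $\Gamma'$. So only finitely many types occur, and the images of $\iota,\iota'$ cover the vertices of $\Delta$. Such a type has no nontrivial automorphisms. Conversely, every span of such a type is reduced by Lemma 2, since the vertices of a common fresh output would be uncovered. Hence, as formal series,

$$Z_z(\Gamma',\Gamma)=\sum_{(\Delta,\iota,\iota')}h_\iota(z)\,\overline{h_{\iota'}(z)}.\tag{3}$$

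Here $h_\iota(z)$ is the sum of $A(f)z^{|f|}$ over foams $f$ whose surviving vertices form the domain of $\iota$, together with isomorphisms $\Gamma f\to\Delta$ extending $\iota$.

**Step 2: marks.** Enlarge the model by allowing some vertices to be marked with distinct integers, and forbid inputs and outputs that contain a marked vertex. This is again a model, and marking preserves non-inflation. From now on we work in this larger model.

Given a partial injection $\kappa$ extending $\iota$, put matching new marks on the unmarked vertices of its domain and image. Call the results $\Gamma_\kappa$ and $\Delta_\kappa$. Inclusion–exclusion over the surviving vertices gives

$$h_\iota(z)=\sum_{\kappa\supseteq\iota}(-1)^{|\kappa|-|\iota|}\langle\Delta_\kappa,F_z\Gamma_\kappa\rangle.\tag{4}$$

We prove by induction on $k$ that (a) holds, and that $\langle\Gamma',F_z\Gamma\rangle$ is tame, for non-inflating networks with at most $k$ unmarked vertices. For $k=0$ there are no moves.

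Let $C_z$ be the part of (3) in which both foams are nonempty. For such a type, some vertex of $\Delta$ was created by $g$. It is therefore the image under $\iota$ of an unmarked vertex, so $\Gamma_\kappa$ has fewer than $k$ unmarked vertices. The unmarked vertices of $\Delta_\kappa$ all come from unmarked vertices of $\Gamma'$ that survive $g$. Since $g$ removes at least one, there are fewer than $k$ of these as well. The same holds with the two sides exchanged.

By (4) and the inductive hypothesis, $C_z$ is thus a finite sum of products $h\,\overline{h'}$ with $h,h'$ tame. In particular, if $\psi$ is a linear combination of non-inflating networks with at most $k$ unmarked vertices, then

$$B(s):=\sum_p s^p\,|Z_{p,p}(\psi,\psi)|<\infty\qquad(0<s<1).$$

**Step 3: a growth bound.** Write $(\nabla w)(p)=w(p)-w(p+1)$. For any finitely supported $w$, equation (1) gives

$$\sum_pw(p)\,Z_{p,p}(\psi,\psi)=\sum_p\big\langle F_p\psi,\,(\nabla^nw)(p)\,F_p\psi\big\rangle.\tag{5}$$

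Fix an integer $R$. Let $N=N(R)$ be the largest number of inputs reached from the support of $\psi$ in at most $R$ moves, so that $N=o(R)$. Put

$$u(p)=\binom{R-p+N}{N}\Big/\binom{R+N}{N}\qquad(0\le p\le R),$$

and $u(p)=0$ for $p>R$. Pascal's rule gives $\nabla^ju\ge0$ for $j\le N$. Also $0\le u\le1$, and for fixed $p$,

$$u(p)=\prod_{j<p}\frac{R-j}{R+N-j}\longrightarrow1\qquad(R\to\infty).$$

Take $w(p)=s^pu(p)$. For $j\le N$,

$$(\nabla^jw)(p)=s^p\big((1-s+s\nabla)^ju\big)(p)\ \ge\ s^p(1-s)^ju(p).$$

Substituting in (5) and letting $R\to\infty$ yields

$$\sum_ps^p\big\langle F_p\psi,(1-s)^nF_p\psi\big\rangle\le B(s).$$

So $\|F_p\psi\|^2\le B(s)\,s^{-p}(1-s)^{-N(p)}$ for every $s\in(0,1)$, whence $\limsup\|F_p\psi\|^{1/p}\le1$.

Now multiply (1) by $z^p\bar z^{\,q}$ and sum. The resulting series converges absolutely, since $2^{N(p)}$ also grows subexponentially. The binomial theorem gives (2).

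**Step 4: boundary values.** Put $h(z)=\langle\psi,F_z\psi\rangle$. Separating the spans with an empty foam gives

$$2\,\mathrm{Re}\,h(z)-\|\psi\|^2+C_z(\psi,\psi)=Z_z(\psi,\psi)\ge0.$$

At almost every point of the circle, $C_z(\psi,\psi)$ is bounded in a Stolz angle, so $\mathrm{Re}\,h$ is bounded below there. Plessner's theorem [11] says that at almost every boundary point, a holomorphic function on the disc either has a finite nontangential limit or takes a dense set of values in every Stolz angle. Hence $h$ is tame. Polarization completes the induction.

There are countably many networks, so (3) and (4) now show that $Z^\Lambda$ exists for almost every $\Lambda$. It is positive by (2).

**Step 5: constraints.** A foam from $\Gamma$ either makes a move at $x$, which can be put first, or never touches the star of $x$. Let $F_z^x\Gamma$ be the sum over foams of the second kind. Then

$$F_z(\Gamma-zU_x\Gamma)=F_z^x\Gamma.$$

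Let $Y_z$ be the part of $Z_z(\Gamma',\Gamma)$ in which $x$ survives $f$. The proof of Lemma 3 applies to $Y_z$, except that $x$ cannot be among the $k$ chosen inputs. Thus $Y_z=\langle F_z\Gamma',(1-|z|^2)^{n-1}F_z^x\Gamma\rangle$, and (2) gives

$$Z_z(\Gamma',\,\Gamma-zU_x\Gamma)=(1-|z|^2)\,Y_z.\tag{6}$$

But $Y_z$ is a sum of some of the terms in (3), so it has finite radial limits almost everywhere. Letting $r\to1$ finishes the proof. ∎

## 4. The Physical Hilbert Space

A statement about almost every $\Lambda$ can miss states whose cosmological constant is quantized. To keep them, we treat $\Lambda$ as conjugate to spacetime volume, as in unimodular gravity [12].

Say that a model has *no horizons* if for each $\Gamma$ there is a number $\ell(\Gamma)$ such that every foam from $\Gamma$ with more than $\ell(\Gamma)$ moves removes every vertex of $\Gamma$. In other words, no part of space can evolve forever while another part stands still.

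Let $\mathcal K$ have a basis of symbols $|\Gamma,t\rangle$, where $t\in\mathbb Z$ records the elapsed volume. No gate depends on $t$. Define

$$Q\big(|\Gamma',t'\rangle,|\Gamma,t\rangle\big)=\sum_{p-q=t'-t}Z_{p,q}(\Gamma',\Gamma).\tag{7}$$

The *local constraints* are the vectors $|\Gamma,t\rangle-|U_x\Gamma,t+1\rangle$.

**Theorem 2.** *Suppose a model has no horizons and all its networks are non-inflating. Then only finitely many spans contribute to (7). The form $Q$ is positive semidefinite, and its null space is exactly the span of the local constraints.*

*Proof.* If $g$ is nonempty in a reduced span, some vertex of $\Gamma$ survives $f$, so $|f|\le\ell(\Gamma)$. If $g$ is empty, then $|f|=t'-t$. This proves finiteness.

For $\Psi=\sum_t|\psi_t,t\rangle$, put $\psi_\Lambda=\sum_te^{i\Lambda t}\psi_t$. By Theorem 1(a),

$$Q(\Psi,\Psi)=\lim_{r\to1}\int_0^{2\pi}Z_{re^{i\Lambda}}(\psi_\Lambda,\psi_\Lambda)\,\frac{d\Lambda}{2\pi}\ \ge\ 0.$$

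Taking a Fourier coefficient of (6) and letting $r\to1$ shows that the constraints are null.

Conversely, let $\Psi$ be null. By Cauchy–Schwarz it is orthogonal to everything. Extend linearly the formal sum

$$F|\Gamma,t\rangle=\sum_p|F_p\Gamma,t+p\rangle,$$

and write $(F\Psi)_{t'}\in K$ for its component at $t'$. If $t'$ is large enough, depending only on $\Psi$, then only spans with empty $g$ contribute to $Q(|\Gamma',t'\rangle,\Psi)$. The same holds for every $t'$ if $\Gamma'$ has no inputs. In both cases

$$0=Q(|\Gamma',t'\rangle,\Psi)=\langle\Gamma',(F\Psi)_{t'}\rangle.$$

So $F\Psi$ is a finite sum of networks, each of which has an input.

For a set $X$ of inputs, let $U_X$ apply all their gates. Put

$$M|\Gamma,t\rangle=\sum_X(-1)^{|X|}\,|U_X\Gamma,\,t+|X|\rangle.$$

In $MF$, each foam appears once for each subset of its maximal moves, with alternating signs. Only the empty foam survives, so $MF=1$. Modulo constraints, each $|U_X\Gamma,t+|X|\rangle$ equals $|\Gamma,t\rangle$. Hence $M|\Gamma,t\rangle$ is a combination of constraints whenever $\Gamma$ has an input. It follows that $\Psi=M(F\Psi)$ is such a combination. ∎

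The *physical Hilbert space* $\mathcal H$ is the completion of $\mathcal K$ modulo the constraints. We write $[\Gamma,t]$ for the image of a basis vector. Pushing a slice forward anywhere does not change the physical state. This is the counterpart of the axiom $Z(1_S)=1$ of topological field theory. Barrett suggested that this axiom can coexist with local degrees of freedom [13], and we now see that it does.

## 5. Local Degrees of Freedom

We keep the hypotheses of Theorem 2. Without a background, an event must be located by something that happens there, such as a clock showing a certain reading [14].

Accordingly, define a *probe* to be an isomorphism-invariant set $E$ of gates for which there is an invariant function $\chi_E$ from networks to $\{0,1\}$ with the following property: every move with gate in $E$ changes $\chi_E$ from $0$ to $1$, and every other move preserves it. A network has at most one $E$-input, since two could be used in succession.

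Let $\mathfrak A_E$ be the C\*-algebra of bounded, isomorphism-invariant families of matrices $o_e\in\mathrm{End}(\mathbb C^{I_e})$, for $e\in E$. It acts on networks having an $E$-input by refilling that input:

$$o\,|\Gamma[a],t\rangle=\sum_{a'}o_e(a',a)\,|\Gamma[a'],t\rangle.$$

Let $\mathcal H_E\subseteq\mathcal H$ be the closed span of these networks. It consists of the states in which the event occurs.

**Theorem 3.**

*(a) This action defines a $*$-representation $\pi_E$ of $\mathfrak A_E$ on $\mathcal H_E$. We extend it by zero on $\mathcal H_E^\perp$.*

*(b) Suppose the distinct inputs of $\Gamma$ are $x_1,\dots,x_k$, where $x_i$ has gate $e_i$ in a probe $E_i$. Suppose that their links, and the complement of their stars, have no nontrivial automorphisms. Then refilling gives an isometric embedding*

$$\mathbb C^{I_{e_1}}\otimes\cdots\otimes\mathbb C^{I_{e_k}}\hookrightarrow\mathcal H,$$

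*on whose image $\pi_{E_i}(\mathfrak A_{E_i})$ acts as the full matrix algebra of the $i$th factor.*

*(c) Let $E,E'$ be probes. Let $\Gamma$ have an $E$-input, with $\chi_{E'}(\Gamma)=0$. Suppose that in no foam from $\Gamma$ does the $E$-move equal or precede an $E'$-move. Then for all $o\in\mathfrak A_E$ and $o'\in\mathfrak A_{E'}$,*

$$\pi_E(o)\,\pi_{E'}(o')\,[\Gamma,t]=\pi_{E'}(o')\,\pi_E(o)\,[\Gamma,t].$$

*Hence, in any superposition of such states, a unitary operation at $E$ changes no expectation value at $E'$.*

Part (b) says that there are independent local degrees of freedom. Part (c) says that they propagate causally, although the causal order varies from foam to foam.

*Proof.* (a) Let $\Gamma,\Gamma'$ have $E$-inputs $x,x'$, and consider a reduced span between them. By Lemma 1, $\Gamma\cong\Gamma^-g$. Since $\chi_E(\Gamma)=0$, the foam $g$ contains no $E$-move. Likewise $f$ contains none. So $x$ and $x'$ are untouched, and $\phi$ matches them.

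The foams avoiding $x$ and $x'$ do not depend on the fillings there. Therefore

$$Q\big(|\Gamma'[a'],t'\rangle,|\Gamma[a],t\rangle\big)=\sum_\sigma c_\sigma\,\delta_{a',\sigma a}.$$

Here $\sigma$ runs over isomorphisms between the two links that match the gates, and the numbers $c_\sigma$ do not depend on $a,a'$. Since $o$ is invariant, it follows that $Q(\Psi',o\Psi)=Q(o^*\Psi',\Psi)$. Writing $\|o\|^2-o^*o=b^*b$ in $\mathfrak A_E$ then gives $Q(o\Psi,o\Psi)\le\|o\|^2Q(\Psi,\Psi)$. So the action descends to bounded operators on $\mathcal H_E$.

(b) Every refilled network has just these $k$ inputs. By the argument for (a), a reduced span between two such networks uses none of them, so both its foams are empty. The hypotheses on automorphisms then make the refilled networks orthonormal at fixed $t$. They also allow each $o_{e_i}$ to be an arbitrary matrix.

(c) Let $x$ be the $E$-input. Apply constraints at inputs other than $x$ and the $E'$-inputs, for as long as possible. This process stops, since $x$ survives and there are no horizons. It does not involve the filling $a$ at $x$. We obtain a finite sum

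$$[\Gamma[a],t]=\sum_j\alpha_j\,[\Gamma_j[a],t_j],$$

with $\alpha_j$ independent of $a$ and $\chi_{E'}(\Gamma_j)=0$. There are two kinds of term.

If $\Gamma_j$ has an $E'$-input, that input differs from $x$ by hypothesis, so the two are apart. The operators refill different patches, and they commute on this term.

Otherwise $x$ is the only input of $\Gamma_j$. In any nonempty foam from $\Gamma_j[a]$, the move at $x$ then precedes all the others. The possible later moves do not depend on $a$, and by hypothesis none is an $E'$-move. So every network reached from $\Gamma_j[a]$ has $\chi_{E'}=0$ and no $E'$-input. In contrast, every network reached from one with an $E'$-input either retains that input or has $\chi_{E'}=1$. No span can join the two, so $[\Gamma_j[a],t_j]\perp\mathcal H_{E'}$ for all $a$. Both products of operators annihilate this term.

Finally, let $\Psi$ be a superposition of such states and let $u\in\mathfrak A_E$ be unitary. Then

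$$\langle\pi_E(u)\Psi,\pi_{E'}(o')\pi_E(u)\Psi\rangle=\langle\pi_E(u^*u)\Psi,\pi_{E'}(o')\Psi\rangle=\langle\Psi,\pi_{E'}(o')\Psi\rangle.\qquad∎$$

## 6. 4-Dimensional Quantum Geometry

It remains to exhibit a model that satisfies our hypotheses and does not secretly conserve a lattice. The idea is to push vertices forward one at a time, as Sorkin did in Regge calculus [15], while allowing them to split and merge.

A network will be a combinatorial triangulation of a closed connected 3-manifold, labelled as follows.

- Each vertex has a positive integer *mass* and a finite set of *clocks*. A clock has a name in $\mathbb N$ and a reading in $\mathbb Z$. No name occurs twice in a network.
- Each edge has a spin from a fixed finite set, as in the Turaev–Viro model.
- Each edge has a *past arrow* and a *future arrow*. An arrow selects one endpoint and is either *single* or *tied*. The two arrows may not both be single at the same endpoint.

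A single past arrow selects the endpoint that moved last, and a single future arrow selects the one that moves next. A tied arrow says that the endpoints move together. Clocks are optional and serve only to locate events.

An input $x$ is one vertex, or the two ends of an edge with a tied future arrow, subject to one condition: every edge leaving $x$ has a single future arrow at its end in $x$. Outputs are defined in the same way using past arrows.

Two input fillings of a link $L$ belong to the same set $I_e$ if they have the same total mass, have the same clocks, and are PL homeomorphic by a map fixing $L$. Let $\rho$ exchange the past and future arrows in the star, and advance each clock in $x$ by one. Put

$$O_e=\rho(I_e),\qquad U_e=\rho\,W_e,$$

where $W_e$ is any isomorphism-invariant family of unitaries on the spaces $\mathbb C^{I_e}$.

If the $W_e$ act only on spins, we get a quantum circuit on a fixed triangulation. To make the geometry dynamical, let $P_e$ be the projection onto the sum of the basis vectors, and take

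$$W_e=1+(e^{i\theta}-1)P_e,\qquad 0\ne\theta\in\mathbb Q.\tag{8}$$

**Theorem 4.**

*(a) For every choice of $W_e$, this is a model with no horizons in which every network is non-inflating. The hypotheses of Theorem 3(b) are met for arbitrarily large $k$, with every $|I_{e_i}|\ge2$.*

*(b) For the choice (8), any two PL homeomorphic triangulations underlie networks $\Gamma,\Gamma'$ with $\langle[\Gamma',V],[\Gamma,0]\rangle\ne0$ for some $V$.*

*Proof.* (a) Each $I_e$ is finite, since its fillings have at most two vertices outside $L$ and fixed total mass. A filling has no nontrivial automorphism fixing $L$, because a tied arrow selects an endpoint. Refilling gives a simplicial complex PL homeomorphic to the original, hence another network.

An input is determined by any one of its vertices, so distinct inputs are disjoint. They are not adjacent, since an edge between them would need a single future arrow at both ends. So they are apart, and likewise for outputs. Total mass is conserved and bounds the number of vertices, which gives non-inflation.

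Suppose there were a horizon. By König's lemma, some infinite sequence of moves would leave a vertex in place forever. Call such vertices permanent. Their number is bounded by the total mass, so at some stage all of them are present. By connectedness, at that stage a permanent vertex $p$ is adjacent to a non-permanent vertex.

The move that removes this neighbour has $p$ in its link, so it creates a vertex $v$ adjacent to $p$. The edge $vp$ has a single past arrow at $v$, so it has no single future arrow at $v$. Thus $v$ cannot be removed while $p$ survives. This makes $v$ a new permanent vertex, a contradiction.

The gates that move clock $i$ at reading $s$ form a probe, with $\chi=1$ exactly when that clock is present and reads more than $s$. Say that an ordering of the vertices *fits* a network if every future arrow is single and selects the earlier endpoint. Any ordered triangulation has such a labelling, with the past arrows at the opposite ends.

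Now give each vertex its own clock, and put a maximal set of pairwise non-adjacent vertices first. These vertices are exactly the inputs, and their number can be made arbitrarily large. The clocks exclude all automorphisms. Varying the past arrows shows that $|I_{e_i}|\ge2$.

(b) Starting from a network with a fitting order, the following foams are available. Each ends at another such network.

1. Move the first vertex without changing the triangulation. It becomes last.
2. Move the first vertex $v$, subdividing an edge at $v$ by a new vertex $w$ and sharing the mass as evenly as possible. The two become last. This requires mass at least $2$.
3. Suppose the last vertex $v$ and the first vertex $w$ are adjacent. Move $w$, giving $vw$ a tied future arrow. Move every other vertex once, in order. Now $\{v,w\}$ is an input. Moving it, we can exchange the order of $v$ and $w$. Alternatively, if $w$ is the subdivision vertex of an edge at $v$, we can undo that subdivision.

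Exchanging consecutive non-adjacent vertices requires no move. So operations 1 and 3 produce every ordering, and we can then perform or undo any edge subdivision. By Alexander's theorem [16], PL homeomorphic finite simplicial complexes are related by a finite sequence of edge subdivisions and their inverses. If $m$ steps are needed, start with mass $2^m$ at each vertex. This gives a foam from a network $\Gamma$ on the first triangulation to a network $\Gamma'$ on the second. Using operation 1, we may arrange that its volume $V$ exceeds $\ell(\Gamma)$.

For such $V$, the inner product in question equals $\langle\Gamma',F_V\Gamma\rangle$. Put $\epsilon=e^{i\theta}-1$. Every entry of $U_e$ is either $\epsilon/|I_e|$ or $1+\epsilon/|I_e|$. So the inner product is a polynomial in $\epsilon$ with nonnegative rational coefficients, and it is not the zero polynomial because a foam exists. By Lindemann's theorem $\epsilon$ is transcendental, so the inner product is nonzero. ∎

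The causal structure of this model is itself quantum. If $v$ and $w$ carry clocks, the joint move in operation 3 has nonzero amplitude for either of them to move next. Their next two events then occur in opposite causal orders in different foams from the same network. So the model is background-free and quantum, and its local degrees of freedom include the geometry and propagate causally.

Several obstacles remain. Some histories of this model end, for example when the future arrows form a cycle. Such histories are included in $\mathcal H$, but it would be better to control them. For universes that inflate in both directions of time, the weights in Step 3 need not tend to $1$, and positivity remains open. Above all, the theorems leave the unitaries $W_e$ free. Whether some choice yields Lorentz invariance and Einstein's equations at large distances is unanswered.

### Acknowledgements

Beyond Wall's framework, several ideas here are borrowed. The identity $MF=1$ is the Möbius inversion of Cartier and Foata [17]. Formula (2) is modelled on the Poisson kernels of multivariable operator theory [18]. Binomial weights like those in Step 3 appear in Agler's hypercontractions [19] and in the proof of property A for cube complexes [20]. Weighting states by their automorphisms follows Baez and Dolan [21].

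## References

1. J. C. Baez, Higher-dimensional algebra and Planck-scale physics, arXiv:gr-qc/9902017.
2. M. Reisenberger and C. Rovelli, "Sum over surfaces" form of loop quantum gravity, *Phys. Rev. D* **56** (1997), 3490.
3. K. Noui and A. Perez, Three-dimensional loop quantum gravity: physical scalar product and spin foam models, *Class. Quantum Grav.* **22** (2005), 1739.
4. T. Thiemann and A. Zipfel, Linking covariant and canonical LQG II: spin foam projector, *Class. Quantum Grav.* **31** (2014), 125008.
5. M. Bruno, E. Colafranceschi, F. M. Mele and C. Rovelli, The structure of the continuum limit of spin foams, arXiv:2603.16999.
6. F. Markopoulou and L. Smolin, Causal evolution of spin networks, *Nucl. Phys. B* **508** (1997), 409.
7. F. Markopoulou, Quantum causal histories, arXiv:hep-th/9904009.
8. P. Arrighi and S. Martiel, Quantum causal graph dynamics, arXiv:1607.06700.
9. P. Arrighi, M. Costes and L. Maignan, Space-time reversible graph rewriting, arXiv:2510.03296; Causal graph rewriting, arXiv:2609.25188.
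10. A. C. Wall, A discrete, unitary, causal theory of quantum gravity, *Class. Quantum Grav.* **30** (2013), 115002.
11. E. F. Collingwood and A. J. Lohwater, *The Theory of Cluster Sets*, Cambridge U. Press, 1966, Chapter 8.
12. M. Henneaux and C. Teitelboim, The cosmological constant and general covariance, *Phys. Lett. B* **222** (1989), 195.
13. J. W. Barrett, Quantum gravity as topological quantum field theory, *J. Math. Phys.* **36** (1995), 6161.
14. C. Rovelli, What is observable in classical and quantum gravity?, *Class. Quantum Grav.* **8** (1991), 297.
15. R. Sorkin, Time-evolution problem in Regge calculus, *Phys. Rev. D* **12** (1975), 385.
16. J. W. Alexander, The combinatorial theory of complexes, *Ann. of Math.* **31** (1930), 292. See also F. Lutz and E. Nevo, Stellar theory for flag complexes, *Math. Scand.* **118** (2016), 70.
17. P. Cartier and D. Foata, *Problèmes combinatoires de commutation et réarrangements*, Lecture Notes in Math. 85, Springer, 1969.
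18. G. Popescu, Poisson transforms on some C\*-algebras generated by isometries, *J. Funct. Anal.* **161** (1999), 27.
19. J. Agler, Hypercontractions and subnormality, *J. Operator Theory* **13** (1985), 203.
20. J. Brodzki, S. Campbell, E. Guentner, G. Niblo and N. Wright, Property A and CAT(0) cube complexes, *J. Funct. Anal.* **256** (2009), 1408.
21. J. C. Baez and J. Dolan, From finite sets to Feynman diagrams, arXiv:math/0004133.
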